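\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ta}{\widetilde\alpha}
\newcommand{\lb}{\underline\beta}
\newcommand{\ub}{\overline\beta}

\title[Smoothness estimation under local stationarity alone]{Global smoothness estimation of a Gaussian process under local stationarity alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

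\begin{document}

\begin{abstract}
Let $X$ be a Gaussian process with $r_0$ mean-square derivatives, the last one being locally stationary with index $\beta_0$, up to a relative error of order $|s-t|^{\beta_1}$. Known rates for estimating $(r_0,\beta_0)$ rest on an additional control of the covariance away from the diagonal. We remove it. For every design of $n+1$ points with spacings at least of order $1/n$, quadratic variations estimate $\beta_0$ at the rate $n^{-\beta_1/(1+4\beta_0+2\beta_1)}$, and this is the exact minimax rate. We also find the minimax rates under the two off-diagonal conditions of Blanke and Vial, improving one of their bounds by a power of $n$ when $\beta_0$ is close to 1. With no condition on the spacings either, the minimax risk for the worst design is $\exp\big(-(1+o(1))\sqrt{\ln(1+\beta_1/(2\beta_0))\ln n}\,\big)$.
\end{abstract}

\maketitle

\section{Introduction}

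The smoothness of a Gaussian process governs the accuracy of kriging and of quadrature \citep{St99,Ri00}, as well as the fractal dimension of the paths \citep{Ad81}. It is described by the number $r_0$ of mean-square derivatives and by the index $\beta_0$ of local stationarity of the last one, in the sense of \citet{Be74}. Both depend only on the behavior of the covariance near the diagonal.

For equally spaced data, estimators based on quadratic variations go back to \citet{CH94}, \citet{KW97} and \citet{IL97}. \citet{BV} use divided differences to handle an unknown $r_0$ and designs made of the quantiles of a H\"older density. Besides a second-order form of local stationarity, with exponent $\beta_1$, they assume a bound on the mixed derivative of order $(r_0+p,r_0+p)$ of the covariance off the diagonal, for $p=1$ or $2$. Up to logarithms, their almost sure rate is $n^{-\min(\beta_1,1/2,2-2\beta_0)}$ for $p=1$ and $n^{-\min(\beta_1,1/2)}$ for $p=2$.

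Later work has mostly enlarged the set of designs and the dimension. \citet{Lo15} treats transects, curves and deformed lattices, again with bounds on derivatives of the covariance. Fields of Mat\'ern type are studied by \citet{LSW21}, \citet{WSL21} and \citet{KKM24}, and \citet{Ca26} obtains limit theorems from an expansion of the spectral density. \citet{Ku13} assumes a bound on the row sums of the covariance matrix of the increments, and \citet{Vi15} characterizes the convergence of quadratic variations through that matrix. The pathwise result of \citet{CD26} requires bounds on local power sums, to be checked in each model.

In all these works, the dependence between distant increments has to be controlled separately, and local stationarity does allow such increments to be strongly correlated. To our knowledge, it was not known what can be achieved without this control, nor whether the rate of Blanke and Vial for $p=1$ is optimal. We answer both questions:
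\begin{itemize}
\item[-] with no off-diagonal condition, $r_0$ is recovered with exponentially small error probability, and $\beta_0$ at the rate $n^{-\beta_1/(1+4\beta_0+2\beta_1)}$;
\item[-] the same estimator attains the rates of Blanke and Vial under their conditions, and a faster one for $p=1$ when $\beta_0$ is close to 1;
\item[-] in the three cases its risk is minimax up to a constant, for every design with spacings bounded below by a multiple of $1/n$;
\item[-] when neither the design nor the off-diagonal behavior is restricted, no polynomial rate is possible, and we give the exact asymptotics of the logarithm of the worst risk.
\end{itemize}
The upper bound uses positive definiteness to transfer information from the diagonal blocks of a covariance matrix to the whole matrix. The lower bounds are harder. They use stationary processes whose spectral measure has few atoms in each octave, placed by means of exponential sums over finite fields. Section~\ref{Frame} defines the estimator, section~\ref{Asym} gives the rates, and section~\ref{Arb} deals with arbitrary designs. All proofs are in the annexes.

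\section{The framework}\label{Frame}

\subsection{The process and design}
Let $X=\{X(t),\,t\in[0,1]\}$ be a real Gaussian process with mean $\mu$ and covariance $\mathbb K$. Let $r_0\ge0$ be an integer, $\beta_0\in\,]0,1[$, $\beta_1>0$ and $L\ge1$.

\begin{ass}[A\ref{h1}]\label{h1}
$X$ has $r_0$ mean-square derivatives, $\E X^{(j)}(t)^2\le L$ for $0\le j\le r_0$, and there is a function $d_0$ with values in $[L^{-1},L]$ such that, for all $s,t$,
\begin{equation}\label{eLS}
\Big|\E\big(X^{(r_0)}(s)-X^{(r_0)}(t)\big)^2-d_0(t)|s-t|^{2\beta_0}\Big|\le L|s-t|^{2\beta_0+\beta_1}.
\end{equation}
\end{ass}

We call $\cG_0(r_0,\beta_0)$ the class of these processes. For $p=1,2$, the subclass $\cG_p(r_0,\beta_0)$ is defined by the further conditions
\begin{equation}\label{eOD}
|\mathbb K^{(r_0+p,r_0+p)}(s,t)|\le L|s-t|^{2\beta_0-2p}\quad(s\ne t),\qquad |\mu^{(r_0+1)}|\le L,
\end{equation}
the derivatives being continuous. The hypotheses of Theorem~3.2 in \citet{BV} place $X$ in $\cG_1$ or $\cG_2$ for some $L$.

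One path is observed on a design $\cT=\{t_0<\dots<t_n\}\subset[0,1]$. Except in section~\ref{Arb}, we assume the following.

\begin{ass}[A\ref{h2}]\label{h2}
For a fixed $\kappa\in\,]0,1]$ and all $k$, $t_{k+1}-t_k\ge\kappa/n$.
\end{ass}

Regular sequence designs satisfy A\ref{h2}, but no limiting density is required and the design may have large holes. The upper bounds can also be applied to a subdesign. For instance, any design of mesh $h$ contains about $1/h$ points satisfying A\ref{h2}.

We fix $0<\lb<\ub<1$ and take $\beta_0\in[\lb,\ub]$. The letters $c,C$ denote positive constants depending only on $r_0,\lb,\ub,\beta_1,L,\kappa$, and the inequalities below hold for $n$ larger than such a constant.

\subsection{The methodology}
For nodes $x=(x_0<\dots<x_m)$, put $b_i(x)=\prod_{j\ne i}(x_i-x_j)^{-1}$ and
\[
\omega(x,h)=h\int_{\mathbb R}\Big|\sum_{i=0}^m b_i(x)e^{\ii\xi x_i}\Big|^2|\xi|^{-2h-1}\dd\xi,\qquad 0<h<m.
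\]
For non-integer $h$, the Fourier transform of $|\cdot|^{2h}$ gives
\begin{equation}\label{eg}
\omega(x,h)=hg_h\sum_{i\ne j}b_ib_j|x_i-x_j|^{2h},\qquad g_h=\frac{-\pi}{\Gamma(2h+1)\sin\pi h}.
\end{equation}
Hence $\omega$ extends smoothly to $h=0$, with the positive value $\sum b_i^2$. Let $\mathcal X_m$ be the compact set of nodes with $x_0=0$, $x_m\le4m$ and spacings at least $\kappa$. Let $\Omega_m$ be the maximum of $|\partial_h\ln\omega|$ on $\mathcal X_m\times[0,m-1]$, and $v=v_m$ the least integer with $\ln v\ge\Omega_m+1$. We retain the indices
\[
\cK_m=\{0\le k\le n-vm:\ t_{k+um}-t_k\le4um/n\ \text{ for }u=1\text{ and }u=v\}.
\]
For $u\in\{1,v\}$, the nodes $x=(t_k,t_{k+u},\dots,t_{k+mu})$ define the divided difference $D_{m,k}^{(u)}X=\sum_ib_i(x)X(x_i)$ and the weight $\omega_{m,k}^{(u)}(h)=\omega(x,h)$. Set
\[
U_m=\frac1n\sum_{k\in\cK_m}\big(D_{m,k}^{(1)}X\big)^2,\qquad
Q_m^{(u)}(h)=\frac1n\sum_{k\in\cK_m}\frac{\big(D_{m,k}^{(u)}X\big)^2}{\omega_{m,k}^{(u)}(h)}.
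\]
At $h=r_0+\beta_0$, the leading term of $\E Q_{r_0+2}^{(u)}(h)$ does not depend on $u$ (Proposition~\ref{p1}). This suggests the following procedure.

\begin{itemize}
\item[Step 1:] \textit{Estimation of $r_0$.} Take $\widehat r_n=\min\{m\ge3:U_m\ge n^4\}-3$, and $\widehat r_n=0$ if there is no such $m$.
\item[Step 2:] \textit{Estimation of $\beta_0$.} With $m=\widehat r_n+2$, let $\widehat\beta_n$ minimize
\[
\big|\ln Q_m^{(1)}(\widehat r_n+b)-\ln Q_m^{(v)}(\widehat r_n+b)\big|,\qquad b\in[0,1],
\]
and let $\widehat\beta_n=0$ if one of the two sums vanishes.
\end{itemize}
The procedure depends on none of $p,\beta_1,L,\lb,\ub$, and needs no bound on $r_0$.

\begin{rmrk}[Related estimators]
The two-step scheme is that of \citet{BV}. For equally spaced points, Step~2 gives their log-ratio estimator of order $\widehat r_n+2$, up to truncation and boundary terms. Weights depending on the smoothness appear in \citet{Bg05}, and \citet{Lo15} solves a related estimating equation.
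\end{rmrk}

\section{Asymptotic results}\label{Asym}

Put
\[
\gamma=\frac{\beta_1}{1+4\beta_0+2\beta_1}
\]
and define
\begin{align*}
\sigma_{n,0}&=n^{-\gamma},&\lambda_{n,0}&=n^{-\beta_1/(1+2\beta_0+\beta_1)},\\
\sigma_{n,1}&=\min\Big(\sigma_{n,0},\Big(\frac1n\sum_{k=1}^nk^{4\beta_0-4}\Big)^{1/2}\Big),&
\lambda_{n,1}&=\min\Big(\lambda_{n,0},\frac1n\sum_{k=1}^nk^{2\beta_0-2}\Big),\\
\sigma_{n,2}&=n^{-1/2},&\lambda_{n,2}&=n^{-1}.
\end{align*}
Note that $\gamma<\min(\beta_1,\frac12)$ and $\lambda_{n,p}\le\sigma_{n,p}$. For fixed $\beta_0$,
\[
\sigma_{n,1}\asymp\begin{cases}n^{-1/2}&\text{if }\beta_0<3/4,\\ \sqrt{(\ln n)/n}&\text{if }\beta_0=3/4,\\ n^{-\max(\gamma,\,2-2\beta_0)}&\text{if }\beta_0>3/4.\end{cases}
\]

\begin{theo}\label{t1}
Let $X\in\cG_p(r_0,\beta_0)$ with $p\in\{0,1,2\}$, and assume A\ref{h2}. Then $\p(\widehat r_n\ne r_0)\le C\exp(-c\varphi_n)$, where $\varphi_n=\lambda_{n,0}^{-1}$ if $p=0$ and $\varphi_n=\sigma_{n,p}^{-2}$ if $p=1,2$.
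\end{theo}

\begin{theo}\label{t2}
Under the same assumptions, for all $x>0$,
\[
\p\Big(|\widehat\beta_n-\beta_0|>C\big(n^{-\beta_1}+\sigma_{n,p}\sqrt x+\lambda_{n,p}x\big)\Big)\le4e^{-x}+\p(\widehat r_n\ne r_0).
\]
Consequently $\big(\E(\widehat\beta_n-\beta_0)^2\big)^{1/2}\le C(n^{-\beta_1}+\sigma_{n,p})$ and, along any sequence of designs satisfying A\ref{h2},
\[
|\widehat\beta_n-\beta_0|=\mathcal O\big(n^{-\beta_1}+\sigma_{n,p}\sqrt{\ln n}+\lambda_{n,p}\ln n\big)\quad\text{a.s.}
\]
\end{theo}

No estimator does better, even one that knows $r_0$ and the constants of the class. Define
\[
\cR_p(\cT)=\inf_{\widetilde\beta}\ \sup_{\beta_0\in[\lb,\ub]}\ \sup_{X\in\cG_p(r_0,\beta_0)}\E|\widetilde\beta-\beta_0|,
\]
the infimum being over all measurable functions of $(X(t))_{t\in\cT}$.

\begin{theo}\label{t3}
There is $L_0=L_0(r_0,\lb,\ub,\beta_1)$ such that, for $L\ge L_0$, $p\in\{0,1,2\}$ and every design satisfying A\ref{h2},
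\[
c\,(n^{-\beta_1}+\sigma_{n,p})\le\cR_p(\cT)\le C\,(n^{-\beta_1}+\sigma_{n,p}),
\]
where $\sigma_{n,p}$ is evaluated at $\beta_0=\ub$. In particular,
\[
\cR_0(\cT)\asymp n^{-\beta_1/(1+4\ub+2\beta_1)}.
\]
The lower bounds already hold for centered stationary processes.
\end{theo}

\begin{rmrk}[Comparison with earlier rates]
For $p=1,2$, the almost sure bound of Theorem~\ref{t2} is at least as good as that of Theorem~3.2 in \citet{BV}, logarithms included. For $p=1$ it is better by a power of $n$ when $2-2\beta_0<\gamma$. For example, with $\beta_1=1$ their exponent tends to 0 as $\beta_0\to1$, while ours stays above $1/7$. Theorem~\ref{t3} shows that their exponents are optimal in all other cases, and that the factor $\sqrt{\ln n}$ in the risk at $\beta_0=3/4$, $\beta_1\ge1/2$ is unavoidable. On $\cG_1$, Theorem~\ref{t1} also sharpens their Theorem~3.1 for $\beta_0\ge1/2$: if $1/2<\beta_0<3/4$, we get $\exp(-cn)$ instead of $\exp(-cn^{2-2\beta_0})$. The case $p=0$ has no counterpart there. We do not claim that the logarithms in the almost sure bound are optimal.
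\end{rmrk}

\begin{rmrk}[No second-order condition]\label{rk}
If $d_0$ is continuous and the right side of \eqref{eLS} is only a uniform $o(|s-t|^{2\beta_0})$, then $(\widehat r_n,\widehat\beta_n)$ still converges in probability to $(r_0,\beta_0)$, without \eqref{eOD}.
\end{rmrk}

\section{Arbitrary designs}\label{Arb}

One might hope to drop A\ref{h2} as well, since close points reduce the bias. This is false. In $\cG_0$, the fine details of the path may be repeated from one cluster of points to the next, so that further clusters bring little information. The loss can be computed.

\begin{theo}\label{t4}
Let $L\ge L_0$ and $A=1+\beta_1/(2\ub)$. Then, the supremum being over all sets of $n+1$ points in $[0,1]$,
\[
\sup_{\cT}\cR_0(\cT)=\exp\Big(-(1+o(1))\sqrt{\ln A\,\ln n}\Big).
\]
\end{theo}

Thus A\ref{h1} alone allows estimation from any design, with an error smaller than every power of $1/\ln n$, but a polynomial rate requires some condition on the design. Unlike $\widehat\beta_n$, the estimator used for this theorem depends on $r_0,\lb,\ub,\beta_1$.

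\section{Annexes}

From now on we write $r,\beta,\tau$ for $r_0,\beta_0,\beta_1$. We put $H=r+\beta$ and $a=2\beta+\tau$, so that $\gamma(2a+1)=\tau$. The function $\chi$ is smooth, even, equal to 1 on $[-1,1]$ and supported in $]-2,2[$.

\subsection{Proofs of section~\ref{Frame}}

A \emph{contrast} is a finitely supported real measure $\alpha$ that annihilates the polynomials of degree at most $r$. By Taylor's formula,
\[
X(\alpha):=\int X\dd\alpha=\int X^{(r)}\dd\ta,
\]
where $\ta=\alpha$ if $r=0$, and otherwise $\ta$ has density $s\mapsto\int_{t>s}(t-s)^{r-1}\dd\alpha(t)/(r-1)!$. The measure $\ta$ has mass zero and is carried by the convex hull of the support of $\alpha$. Its total variation is denoted by $|\ta|$. For $0<b<1$, set
\[
\|\alpha\|_b^2=\int\Big|\int e^{\ii\xi t}\dd\alpha\Big|^2|\xi|^{-2(r+b)-1}\dd\xi
=\int\Big|\int e^{\ii\xi t}\dd\ta\Big|^2|\xi|^{-2b-1}\dd\xi.
\]
Since $\int(1-\cos\xi x)|\xi|^{-2b-1}\dd\xi=-g_b|x|^{2b}$, the associated scalar product satisfies
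\begin{equation}\label{esp}
c_b\langle\alpha,\alpha'\rangle_b=-\frac12\iint|s-t|^{2b}\dd\ta(s)\dd\ta'(t),\qquad c_b=-\frac1{2g_b}>0.
\end{equation}

\begin{lma}\label{l1}
Under A\ref{h1}, $|d_0(s)-d_0(t)|\le2L|s-t|^\tau$. If two contrasts $\alpha,\alpha'$ are supported in an interval of length $\ell$ containing $t^*$, then
\[
\big|\E X(\alpha)X(\alpha')-c_\beta d_0(t^*)\langle\alpha,\alpha'\rangle_\beta\big|\le2L\,\ell^{a}\,|\ta|\,|\ta'|.
\]
\end{lma}

\begin{proof}
Exchange $s$ and $t$ in \eqref{eLS} for the first claim. As the masses vanish,
\[
\E X(\alpha)X(\alpha')=-\frac12\iint\E\big(X^{(r)}(s)-X^{(r)}(t)\big)^2\dd\ta(s)\dd\ta'(t).
\]
The integrand differs from $d_0(t^*)|s-t|^{2\beta}$ by at most $3L\ell^a$, and \eqref{esp} concludes.
\end{proof}

Fix $m\in\{r+2,r+3\}$ and $u\in\{1,v_m\}$. For $k\in\cK_m$, define the contrast $\alpha_k$ by
\[
Z_k=X(\alpha_k)=D_{m,k}^{(u)}X\big/\omega_{m,k}^{(u)}(H)^{1/2},
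\]
so that $Q_m^{(u)}(H)=|Z|^2/n$. Let $z$ and $\Sigma$ be the mean and covariance of $Z$, and put $V^2=\|\Sigma\|_F^2+2z^\top\Sigma z$. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms.

\begin{pro}\label{p1}
Let $X\in\cG_p(r,\beta)$ and assume A\ref{h2}. The number $q_n=\frac{c_\beta}{nH}\sum_{k\in\cK_m}d_0(t_k)$ lies in $[c,C]$, and
\[
|\E Q_m^{(u)}(H)-q_n|\le Cn^{-\tau},\qquad V\le Cn\sigma_{n,p},\qquad\|\Sigma\|\le Cn\lambda_{n,p}.
\]
\end{pro}

\begin{proof}
\textbf{A. Entries.} Since $\sum_k(t_{k+um}-t_k)\le um$, each of the two conditions defining $\cK_m$ excludes at most $n/4$ indices. Thus $\#\cK_m\ge n/4$ and $q_n\in[c,C]$. For $k\in\cK_m$, the nodes $x_i=n(t_{k+iu}-t_k)/u$ belong to $\mathcal X_m$, and
\begin{equation}\label{escale}
\omega_{m,k}^{(u)}(h)=(u/n)^{2h-2m}\omega(x,h).
\end{equation}
It follows that $|\ta_k|\le Cn^\beta$. Moreover $\ta_k$ is carried by $[t_k,t_k+C/n]$, it annihilates affine functions, and $\|\alpha_k\|_\beta^2=1/H$.

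Let $\Delta_{kl}=1+n|t_k-t_l|\ge1+\kappa|k-l|$. If a kernel $F$ satisfies $|F^{(j,j)}(s,t)|\le C|s-t|^{2\beta-2j}$, with $j=1$ or $2$, Taylor's formula in each variable gives
\begin{equation}\label{etay}
\Big|\iint F\dd\ta_k\dd\ta_l\Big|\le C\Delta_{kl}^{2\beta-2j}
\end{equation}
once $\Delta_{kl}$ exceeds a constant. For $F=|s-t|^{2\beta}$ and $F=\mathbb K^{(r,r)}$, the remaining entries are bounded by Cauchy--Schwarz and Lemma~\ref{l1}. The matrix $M=\E ZZ^\top=\Sigma+zz^\top$ therefore satisfies, by Lemma~\ref{l1},
\begin{equation}\label{eM}
M_{kk}=\frac{c_\beta}Hd_0(t_k)+\mathcal O(n^{-\tau}),\qquad|M_{kl}|\le C\Delta_{kl}^{2\beta-4}+Cn^{-\tau}\Delta_{kl}^a.
\end{equation}
This proves the claim on the mean. Note also that $V\le\|M\|_F$ and $\|\Sigma\|\le\|M\|$.

\textbf{B. Case $p=0$.} For $1\le K\le n$, cut $[0,1]$ into $\lceil n/K\rceil$ equal intervals and group the indices $k$ according to the interval containing $t_k$. Each diagonal block $M_j$ has size at most $CK$, and \eqref{eM} gives
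\[
\|M_j\|_F\le C(K^{1/2}+n^{-\tau}K^{1+a}),\qquad\|M_j\|\le C(1+n^{-\tau}K^{1+a}).
\]
For both norms, the norm of $M$ is at most the sum of those of the $M_j$ \citep[a classical fact, see][]{BLL12}. Indeed, write $M=PP^\top$ and let $P_j$ be the blocks of rows of $P$. Then $M$ has the same nonzero eigenvalues as $\sum_jP_j^\top P_j$, and $M_j$ the same as $P_j^\top P_j$. Hence
\begin{equation}\label{eblock}
\frac{\|M\|_F}n\le C(K^{-1/2}+n^{-\tau}K^a),\qquad\frac{\|M\|}n\le C(K^{-1}+n^{-\tau}K^a).
\end{equation}
Choose $K=n^{2\gamma}$ in the first bound and $K=n^{\tau/(1+a)}$ in the second.

\textbf{C. Cases $p=1,2$.} Now $|\Sigma_{kl}|\le C\Delta_{kl}^{2\beta-2p}$ by \eqref{etay}. If $p=2$, then $\|\Sigma\|\le C$ and $V^2\le2\|\Sigma\|\operatorname{tr}M\le Cn$. If $p=1$, then $|z_k|\le Cn^{\beta-1}$, so $|M_{kl}|\le C\Delta_{kl}^{2\beta-2}$. Summing the squared entries, and the entries of a row, gives the second terms in the definitions of $\sigma_{n,1}$ and $\lambda_{n,1}$. Part~B gives the first ones.
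\end{proof}

\subsection{Auxiliary results}

We begin with the noncentral form of an inequality of \citet{LM00}.

\begin{lma}\label{l2}
For any Gaussian vector $Z$, with $z,\Sigma,V$ as above, $\operatorname{Var}|Z|^2=2V^2$, and each of the events
\[
|Z|^2-\E|Z|^2>2V\sqrt x+2\|\Sigma\|x,\qquad|Z|^2-\E|Z|^2<-2V\sqrt x
\]
has probability at most $e^{-x}$.
\end{lma}

\begin{proof}
We may assume $\Sigma=\operatorname{diag}(\lambda_i)$. For $2s\|\Sigma\|<1$, the logarithm of $\E\exp\big(s(|Z|^2-\E|Z|^2)\big)$ equals
\[
\sum_i\Big(-\frac12\ln(1-2s\lambda_i)-s\lambda_i+\frac{2s^2\lambda_iz_i^2}{1-2s\lambda_i}\Big)\le\frac{s^2V^2}{1-2s_+\|\Sigma\|}.
\]
Expand at $s=0$ for the variance, and apply Chernoff's bound for the tails.
\end{proof}

The next two lemmas show that the bounds on $V$ can be saturated. Write $e(y)=e^{2\pi\ii y}$, and $\widehat\nu(k)=\int e(k\vartheta)\dd\nu(\vartheta)$ for a measure $\nu$ on $\mathbb R/\mathbb Z$. We use the theorem of \citet{We48}: if $q$ is prime and $P$ is a polynomial of degree $d$ modulo $q$, with $1\le d<q$, then $|\sum_{y=0}^{q-1}e(P(y)/q)|\le(d-1)\sqrt q$. The use of character sums to get square-root cancellation over a polynomial range of $k$ follows \citet{An08}. Here we need, in addition, much smaller coefficients for $k\ll q$.

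\begin{lma}\label{l3}
Let $B,m\ge2$ be integers and $q>B$ a prime. There is a probability measure $\nu_q$, carried by at most $m^{B-1}q$ points of $\mathbb R/\mathbb Z$, such that
\[
|\widehat\nu_q(k)|\le C(B,m)\,q^{-1/2}\min(1,k/q)^m,\qquad1\le k<q^B.
\]
\end{lma}

\begin{proof}
Let $\psi$ be the density of a sum of $m$ independent uniform variables on $[-\frac12,\frac12]$, and $\varsigma(y)=(\sin(\pi y)/(\pi y))^m$. Poisson's formula reads
\[
\sum_{l\in\mathbb Z}\psi(x+l)\,e\big(y(x+l)\big)=\sum_{j\in\mathbb Z}\varsigma(j-y)\,e(jx).
\]
Taking $y=0$ shows that $\psi$ defines a probability on $x+\mathbb Z$, with at most $m$ atoms. Let $Y$ be uniform on $\{0,\dots,q-1\}$. Given $Y$, draw $Y_2,\dots,Y_B$ independently, $Y_i$ having this law with $x=Y^i/q$. Let $\nu_q$ be the law of $Y/q+\sum_{i=2}^BY_i/q^{i-1}$ modulo 1. Then
\[
\widehat\nu_q(k)=\sum_{j_2,\dots,j_B}\ \prod_{i=2}^B\varsigma\Big(j_i-\frac k{q^{i-1}}\Big)\cdot\frac1q\sum_{y=0}^{q-1}e\Big(\frac{ky+j_2y^2+\dots+j_By^B}q\Big).
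\]
Suppose that the product is nonzero and that all coefficients of the polynomial vanish modulo $q$. Then $k/q$ is an integer, so $j_2=k/q$, because $\varsigma$ vanishes at nonzero integers. Hence $q^2$ divides $k$. Repeating the argument, $q^B$ divides $k$, which is excluded. So Weil's bound applies to every nonzero term. Since $\sum_j|\varsigma(j-y)|\le1$, we get $|\widehat\nu_q(k)|\le Bq^{-1/2}$.

If $k\le q/2$, the term $j_2=\dots=j_B=0$ vanishes. The other products have total modulus $\mathcal O((k/q)^m)$, because $\sum_{j\ne0}|\varsigma(j-y)|=\mathcal O(|y|^m)$ for $|y|\le\frac12$.
\end{proof}

In the rest of this subsection, and in all lower bounds, $\beta=\ub$.

\begin{lma}\label{l4}
For $p\in\{0,1,2\}$ and each integer $N\ge1$, there is a symmetric probability measure $\nu$, carried by at most $C\sigma_{N,p}^{-2}$ points, such that for $1\le k\le N$
\[
|\widehat\nu(k)|\le CN^{-\tau}k^a\qquad\text{and, if }p\ge1,\qquad|\widehat\nu(k)|\le Ck^{2\beta-2p}.
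\]
\end{lma}

\begin{proof}
Symmetry is obtained at the end by averaging $\nu$ with its reflection. The uniform law on $N+1$ equally spaced points settles the cases where $N$ is bounded, or $p=2$, or $p=1$ and $\beta<3/4$.

Otherwise apply Lemma~\ref{l3} with fixed $m\ge\max(a,2)$ and $B>1/(2\gamma)$. For a prime $q\ge N^{2\gamma}$ and $1\le k\le N$,
\[
|\widehat\nu_q(k)|\le Cq^{-1/2-a}k^a\le CN^{-\tau}k^a.
\]
If $p=0$, take $q\in[N^{2\gamma},2N^{2\gamma}]$. If $p=1$ and $\beta>3/4$, take $q\in[N^s,2N^s]$ with $s=\max(2\gamma,4-4\beta)$. Then $q^{-1/2}\le N^{2\beta-2}\le k^{2\beta-2}$, as required.

Finally let $p=1$ and $\beta=3/4$. There are $I\asymp\ln N$ integers $i$ with $N^{2\gamma}\le2^i\le N^{\gamma+1/2}$. For each of them choose a prime $q_i\in[2^i,2^{i+1}]$, and put $\ell_i=I^2q_i\le N$. Let $\pi_i$ be uniform on $\{l/(2N):1\le l\le\lceil N/\ell_i\rceil\}$. Summing a geometric series gives $|\widehat\pi_i(k)|\le\min(1,\ell_i/k)$ for $1\le k\le N$. The measure $\nu=I^{-1}\sum_i\nu_{q_i}*\pi_i$ has at most $C\sum_iq_iN/\ell_i=CN/I$ atoms. It inherits the first bound, and
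\[
|\widehat\nu(k)|\le C\sum_i\ell_i^{-1/2}\min(1,\ell_i/k)\le Ck^{-1/2}.\qedhere
\]
\end{proof}

We now build two stationary covariances, with indices $\beta$ and $\beta-\ve$. They are compared scale by scale, an approach also used for noisy data by \citet{GH07}. We denote by $F^\sharp$ the spectral density of $F$, that is, $F(y)=\int e^{\ii\xi y}F^\sharp(\xi)\dd\xi$.

\medskip\noindent\emph{The reference covariance.}
Let $m=\lceil\tau\rceil+2$. Put $f(\xi)=\min(|\xi|^{-2H-1},y)+P_y(\xi)\mathbf 1_{|\xi|\le1}$, where $y>1$ and $P_y$ is the even polynomial of degree at most $2m-2$ such that
\[
\int_{-1}^1\xi^{2j}\big(f(\xi)-|\xi|^{-2H-1}\big)\dd\xi=0,\qquad r<j\le r+m.
\]
This linear system has an invertible Gram matrix, and $P_y\to0$ as $y\to\infty$ by dominated convergence. Fix $y$ so large that $f\ge\frac12(1+|\xi|)^{-2H-1}$, and let $R^\sharp=f$. Expanding $\int(1-\cos\xi x)\xi^{2r}f(\xi)\dd\xi$ and integrating $2r$ times gives
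\[
R(x)=g_H|x|^{2H}+S(x),
\]
where $S$ is even and entire, and $S^{(2r)}(x)-S^{(2r)}(0)=\mathcal O(|x|^{2m+2})$.

\medskip\noindent\emph{The perturbation.}
Let $J\ge1$ be an integer, $J_*\in\{0,J\}$, and $\ve>0$ with $\ve J$ small. Set
\[
D(x)=g_H|x|^{2H}\big(|2^{J_*}x|^{-2\ve}-1\big),\quad\text{so that}\quad R+D=g_H2^{-2\ve J_*}|x|^{2(H-\ve)}+S.
\]
Suppose that a stationary covariance equals $R+\iota D+\cE$ on $[-1,1]$, where $\iota\in\{0,1\}$, and where $\cE\in C^{2r+4}$ vanishes near 0 and satisfies
\begin{equation}\label{eE}
|\cE^{(2r)}(x)|\le C|x|^a\qquad\text{and, if }p\ge1,\qquad|\cE^{(2r+2p)}(x)|\le C|x|^{2\beta-2p}.
\end{equation}
Differentiating the above expressions shows that the centered process belongs to $\cG_p(r,\beta-\iota\ve)$ for $L\ge L_0$. The constants obtained below in \eqref{eE} depend on neither $L$ nor $\kappa$.

On $[-1,1]$ we have $D(x)=D_>(x)+\sum_{j=0}^J2^{-2jH}F_j(2^jx)$, where
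\[
D_>(x)=D(x)\chi(2^{J+1}x),\qquad F_j(y)=g_H|y|^{2H}\big(|2^{J_*-j}y|^{-2\ve}-1\big)\big(\chi(y)-\chi(2y)\big).
\]
The function $D_>$ vanishes at 0 and for $|x|\ge2^{-J}$. The function $F_j$ is supported in $\frac12\le|y|<2$ and, for each fixed $s$,
\begin{equation}\label{eF}
\|F_j\|_{C^s}\le C_s\,\ve(1+|j-J_*|).
\end{equation}

\medskip\noindent\emph{The two covariances.}
Multiply the covariance with spectral density $(1+\xi^2)^{-r-3}$ by a nonzero smooth covariance supported in $]-2,2[$. This gives $W\in C^{2r+4}$ with $W^\sharp\asymp(1+|\xi|)^{-2r-6}$. After multiplication by a small constant,
\begin{equation}\label{eW}
\sum_{j\ge0}2^{-j(2H+1)}W^\sharp(2^{-j}\xi)\le f(\xi)/2.
\end{equation}
Given weights $w_j\in\,]0,1]$, put $G_{j,\iota}=w_jW+\iota F_j$. By \eqref{eF},
\begin{equation}\label{eeta}
|F_j^\sharp(\xi)|\le\frac{\eta_j}{1+|\xi|}\,w_jW^\sharp(\xi),\qquad\eta_j=C\ve(1+|j-J_*|)/w_j.
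\end{equation}
For a symmetric probability $\nu$ on $\mathbb R/\mathbb Z$, let $T_\nu G(y)=\sum_{k\in\mathbb Z}\widehat\nu(k)G(y-4k)$. Given such measures $\nu_0,\dots,\nu_J$, each finitely supported or equal to Lebesgue measure, define
\begin{equation}\label{eR}
\begin{split}
R_\iota(x)={}&\Big[R(x)-\sum_{j=0}^J2^{-2jH}w_jW(2^jx)+\iota D_>(x)\Big]\\
&+\sum_{j=0}^J2^{-2jH}(T_{\nu_j}G_{j,\iota})(2^jx).
\end{split}
\end{equation}
On $[-1,1]$, $R_\iota=R+\iota D+\cE_\iota$ with
\begin{equation}\label{eEi}
\cE_\iota(x)=\sum_{j=0}^J2^{-2jH}\sum_{k\ne0}\widehat\nu_j(k)\,G_{j,\iota}(2^jx-4k).
\end{equation}

\begin{lma}\label{l5}
Suppose that $\ve J$ is small enough.
\begin{itemize}
\item[(i)] $R+D_>$ and the bracket in \eqref{eR} are covariances.
\item[(ii)] If $\eta_j\le\frac12$, then $T_\nu G_{j,0}$ and $T_\nu G_{j,1}$ are covariances. If $\nu$ is carried by $K$ points, the Kullback divergence between the two centered Gaussian processes is at most $CK\eta_j^2$.
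\end{itemize}
\end{lma}

\begin{proof}
(i) We have $D_>(x)=2^{-2JH}\Phi(2^Jx)$, where
\[
\Phi(y)=g_H\big(2^{2\ve(J-J_*)}|y|^{2(H-\ve)}-|y|^{2H}\big)\chi(2y).
\]
For $h$ near $H$ and $|\xi|\ge1$, the spectral density of $g_h|y|^{2h}\chi(2y)$ is $|\xi|^{-2h-1}+\mathcal O(|\xi|^{-2H-2})$, uniformly in $h$. Indeed, that of the distribution $g_h|y|^{2h}$ is $|\xi|^{-2h-1}$ away from 0, and $|y|^{2h}(1-\chi(2y))$ is smooth with integrable derivatives of high order. As $\ve J\to0$, we get
\[
\Phi^\sharp(\xi)\ge-o(1)|\xi|^{-2H-1}-C|\xi|^{-2H-2}\qquad(|\xi|\ge1),
\]
while $\sup|\Phi^\sharp|\to0$. Together these give $\Phi^\sharp\ge-o(1)(1+|\xi|)^{-2H-1}$. Hence $D_>^\sharp\ge-o(1)(2^J+|\xi|)^{-2H-1}\ge-f/2$, and \eqref{eW} concludes.

(ii) By \eqref{eeta}, $G_{j,\iota}^\sharp>0$. For Lebesgue measure, $T_\nu$ is the identity. For finitely supported $\nu$, Poisson's formula shows that the spectral measure of $T_\nu G$ is atomic, with mass $\frac\pi2\nu(\{\vartheta\})G^\sharp(\xi)$ at $\xi=\frac\pi2(\vartheta+l)$, $l\in\mathbb Z$. The two processes are thus trigonometric series with the same frequencies and independent Gaussian coefficients. By \eqref{eeta}, the ratio of the variances at frequency $\xi$ is within $\eta_j/(1+|\xi|)$ of 1. The divergence between the coefficient sequences is at most $C\sum_{\vartheta,l}\eta_j^2(1+|\xi|)^{-2}\le CK\eta_j^2$.
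\end{proof}

We realize \eqref{eR} as a sum of independent processes. The divergence between the two laws on $\cT$ is then at most the sum of the divergences of the components. The bracket contributes nothing if the spacings of $\cT$ are at least $2^{-J}$. If the sum is at most $\frac12$ and \eqref{eE} holds, Pinsker's inequality and the two-point method \citep[chap.~2]{Ts09} give
\begin{equation}\label{eLC}
\cR_p(\cT)\ge\ve/8.
\end{equation}

The last lemma serves for the upper bound in Theorem~\ref{t4}. By Cauchy--Schwarz, for a smooth compactly supported $\phi$ and $\delta>0$,
\begin{equation}\label{etest}
\Big|\int\phi\Big(\frac{t-t^*}\delta\Big)\dd\ta(t)\Big|\le\delta^{-b}\|\alpha\|_b\Big(\int|\phi^\sharp(\xi)|^2|\xi|^{2b+1}\dd\xi\Big)^{1/2}.
\end{equation}

\begin{lma}\label{l6}
Let $\alpha\ne0$ be a contrast on $k+1\ge3$ points, of diameter $\ell$ and with spacings at least $h$. For $b\in[\lb,\ub]$,
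\[
|\ta|\le Ckh^{-b}\|\alpha\|_b,\qquad2\ln\frac1\ell-C\le-\partial_b\ln\|\alpha\|_b^2\le2\ln\frac1h+C\ln k.
\]
\end{lma}

\begin{proof}
If $r=0$, apply \eqref{etest} to a bump of width $h$ at each point. If $r\ge1$, then on a gap of length $\delta\ge h$ between consecutive points, $\ta$ has a polynomial density of degree less than $r$. Apply \eqref{etest} to $y^i\phi(y)$, $0\le i<r$, where $\phi\ge0$ is a fixed bump in $]0,1[$. Equivalence of norms on polynomials bounds the variation of $\ta$ on the gap by $C\delta^{-b}\|\alpha\|_b$. Summing gives the first claim.

Fix $\delta>0$ with $[\lb-\delta,\ub+\delta]\subset\,]0,1[$. For $|\xi|\le1/\ell$, inequality \eqref{etest} at scale $\ell$, with $\phi(y)=\chi(y)(e^{\ii\xi\ell y}-1)/(\xi\ell)$, gives $|\int e^{\ii\xi t}\dd\ta|\le C|\xi|\ell^{1-b}\|\alpha\|_b$. Splitting the integral at $|\xi|=1/\ell$ yields
\[
\|\alpha\|_{b+\delta}^2\le C\ell^{2\delta}\|\alpha\|_b^2.
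\]
Splitting at $|\xi|=1/h$ yields
\[
\|\alpha\|_{b-\delta}^2\le h^{-2\delta}\|\alpha\|_b^2+Ch^{2b-2\delta}|\ta|^2\le Ck^2h^{-2\delta}\|\alpha\|_b^2.
\]
By H\"older's inequality, $b\mapsto\ln\|\alpha\|_b^2$ is convex, so its derivative lies between the slopes of these two chords.
\end{proof}

\subsection{Proofs of section~\ref{Asym}}

\begin{proof}[Proof of Theorem~\ref{t1}]
For $m\in\{r+2,r+3\}$, \eqref{escale} gives $U_m\asymp n^{2(m-H)}Q_m^{(1)}(H)$. So $U_{r+3}<n^4$ forces $Q_{r+3}^{(1)}(H)\le Cn^{2\beta-2}$, and $U_{r+2}\ge n^4$ forces $Q_{r+2}^{(1)}(H)\ge cn^{2\beta}$. By Proposition~\ref{p1} and Lemma~\ref{l2}, each of these events has probability at most
\[
\exp\big(-c\min(\sigma_{n,p}^{-2},\,n^{2\beta}\lambda_{n,p}^{-1})\big).
\]
The minimum is at least $c\varphi_n$. For $p=0$ this follows from $\sigma_{n,0}^2\le\lambda_{n,0}$, and for $p\ge1$ from $\lambda_{n,p}\le Cn^{2\beta-1}$ and $\sigma_{n,p}^{-2}\le n$.

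A divided difference of order $m\le r$ is an average of $X^{(m)}/m!$. One of order $r+1$ is the difference of two of order $r$, divided by at least $\kappa/n$. Hence $\E U_m\le Cn^2$ for $m\le r+1$. In Lemma~\ref{l2}, both $V$ and $\|\Sigma\|$ are at most $\E|Z|^2$, so $\p(U_m\ge n^4)\le e^{-cn^2}$ for these $m$. Outside all the above events, $\widehat r_n=r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2} and Remark~\ref{rk}]
Suppose $\widehat r_n=r$, and let $m=r+2$ and $\delta=\max_u|Q_m^{(u)}(H)-q_n|$. If $\delta\le q_n/2$, the function $F(b)=\ln\big(Q_m^{(1)}/Q_m^{(v)}\big)(r+b)$ is well defined and $|F(\beta)|\le C\delta$. By \eqref{escale}, $F'\ge2\ln v-2\Omega_m\ge2$ on $[0,1]$. Therefore
\[
|\widehat\beta_n-\beta|\le\tfrac12|F(\widehat\beta_n)-F(\beta)|\le|F(\beta)|\le C\delta.
\]
If $\delta>q_n/2$, then $|\widehat\beta_n-\beta|\le1\le C\delta$ as well. Proposition~\ref{p1} and Lemma~\ref{l2} now give the deviation bound. With Theorem~\ref{t1}, integration gives the mean square bound, and the Borel--Cantelli lemma with $x=2\ln n$ gives the almost sure one.

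In the setting of Remark~\ref{rk}, for each fixed $K$, the terms containing $n^{-\tau}$ in \eqref{eblock} and in $M_{kk}$ become $o(1)$. Letting $n\to\infty$ and then $K\to\infty$ shows that $Q_m^{(u)}(H)-q_n\to0$ in $L^2$ for $m=r+2,r+3$. The two arguments above then give consistency.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
The upper bound follows from Theorem~\ref{t2}, as $\sigma_{n,p}$ is nondecreasing in $\beta_0$. For the lower bound, let $N=2^J$ be the least power of 2 with $N\ge n/\kappa$, and take $J_*=J$.

\textbf{(i) The term $n^{-\tau}$.} Let $\ve=N^{-\tau}$. The covariances $R$ and $R+D_>$ give the same law on $\cT$. On $[-1,1]$, the second is $R+D+\cE$ with $\cE(x)=-\sum_j2^{-2jH}F_j(2^jx)$. By \eqref{eF}, $\|F_j\|_{C^{2r+4}}\le C2^{-j\tau}$, and only the terms with $\frac12\le2^j|x|<2$ are nonzero. So \eqref{eE} holds, and $\cR_p(\cT)\ge cn^{-\tau}$ as in \eqref{eLC}.

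\textbf{(ii) The term $\sigma_{n,p}$.} Let $\ve=c_0\sigma_{N,p}$ and $w_j=(1+J-j)^{-2}$. Let $\nu_j$ be given by Lemma~\ref{l4}, with $2^j$ in place of $N$. Both $\ve J$ and $\max_j\eta_j$ tend to 0, so $R_0$ and $R_1$ are covariances.

For given $j$ and $|x|\le1$, at most one $k\ne0$ contributes to \eqref{eEi}, and it satisfies $2|k|\le2^j|x|\le6|k|$. Since $\|G_{j,\iota}\|_{C^{2r+4}}\le Cw_j$ and $\sum w_j\le2$,
\[
|\cE_\iota^{(2r)}(x)|\le C\sum_jw_j2^{-2j\beta}2^{-j\tau}(2^j|x|)^a\le C|x|^a.
\]
Likewise, for $p\ge1$,
\[
|\cE_\iota^{(2r+2p)}(x)|\le C\sum_jw_j2^{j(2p-2\beta)}(2^j|x|)^{2\beta-2p}\le C|x|^{2\beta-2p}.
\]
This is \eqref{eE}. In every case $\sigma_{2^j,p}^{-2}\le C2^{-\gamma(J-j)}\sigma_{N,p}^{-2}$. By Lemma~\ref{l5}, the divergence on $\cT$ is at most
\[
C\ve^2\sum_{j=0}^J\sigma_{2^j,p}^{-2}(1+J-j)^6\le Cc_0^2.
\]
For small $c_0$, \eqref{eLC} gives $\cR_p(\cT)\ge c\,\sigma_{n,p}$.
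\end{proof}

\subsection{Proofs of section~\ref{Arb}}

\begin{proof}[Proof of Theorem~\ref{t4}, lower bound]
Let $I$ be the least positive integer with $A^{I(I-1)}\ge n+1$, and $h_0=1$. For $i=1,\dots,I$, let $K_i$ be the least power of 2 with $K_i\ge A^{2(I-i)}$, let $\ell_i$ be the largest power of 2 with $\ell_i\le h_{i-1}^A/16$, and put $h_i=\ell_i/K_i$. Then $\ln(1/h_i)\le A\ln(1/h_{i-1})+CI$, whence $\ln(1/h_i)\le CIA^i$.

Let $\cT$ consist of any $n+1$ of the $\prod K_i$ points $\sum_ik_ih_i$, with integers $0\le k_i<K_i$. By backward induction, $\sum_{i'\ge i}k_{i'}h_{i'}<\ell_i$. It follows that:
\begin{itemize}
\item[-] modulo $h_{i-1}$, the design lies in $[0,\ell_i]$;
\item[-] every nonzero distance between design points lies in some $[h_i/2,\ell_i]$.
\end{itemize}

Take $2^{-J}=h_I/4$, $J_*=0$, $w_j=1$ and $\ve=c_0I^{-2}A^{-I}$. Then $\ve J$ and $\max_j\eta_j$ tend to 0. Say that $j$ has level $i$ if $h_i/4\le2^{-j}\le2\ell_i$. The levels are disjoint, and each contains at most $CI$ indices.

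If $j$ has no level, let $\nu_j$ be Lebesgue measure. Then $F_j(2^j\cdot)$ vanishes at all differences of design points, so this component adds nothing to the divergence.

If $j$ has level $i$, let $\nu_j$ be uniform on the subgroup of order $2^{j-2}h_{i-1}$. Then
\[
(T_{\nu_j}G_{j,\iota})(2^jx)=\sum_kG_{j,\iota}\big(2^j(x-kh_{i-1})\big).
\]
This component is $h_{i-1}$-periodic, so its values on $\cT$ are determined by its restriction to $[0,\ell_i]$. For $|x|\le\ell_i$ only the term $k=0$ is present. Since $2^j\ell_i\le4K_i$, that term also equals $(T_\nu G_{j,\iota})(2^jx)$ for $\nu$ uniform on the subgroup of order $2K_i$. By Lemma~\ref{l5}, the component contributes at most $CK_i\eta_j^2$. The total divergence is thus at most
\[
C\sum_{i=1}^II\,K_i\,(\ve IA^i)^2\le C\ve^2I^4A^{2I}=Cc_0^2.
\]
The terms of level $i$ in \eqref{eEi} vanish for $|x|<h_{i-1}/2$. As $2\beta A=a$,
\[
|\cE_\iota^{(2r)}(x)|\le C\sum_{i:\,h_{i-1}\le2|x|}\ell_i^{2\beta}\le C\sum_{i:\,h_{i-1}\le2|x|}h_{i-1}^a\le C|x|^a.
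\]
So \eqref{eLC} applies with $p=0$ for small $c_0$. Since $I=\sqrt{\ln n/\ln A}+\mathcal O(1)$,
\[
\cR_0(\cT)\ge\frac c{\ln n}\exp\big(-\sqrt{\ln A\,\ln n}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}, upper bound]
Here $\beta\in[\lb,\ub]$ is arbitrary. Fix $\theta\in\,]1,A[$, on which constants may depend, and put $E=\sqrt{\ln\theta\,\ln n}$. It suffices to obtain the risk $e^{-(1-o(1))E}$ uniformly over designs, and then let $\theta\to A$.

Some interval of length at most $\exp(-E^{3/2})$ contains $n'+1$ design points, with $\ln n'\sim\ln n$. We keep only these points and renumber them. For $1\le m\le n'$, put
\[
\ell(m)=\min_j(t_{j+m}-t_j),\qquad u(m)=-\ln\ell(m)\ge E^{3/2}.
\]
The function $u$ is decreasing, and $u(km)\le u(m)-\ln k$. We shall use that a Gaussian variable with $\E Z^2=1$, whatever its mean, satisfies $\p(|Z|\le y)\le Cy$, and hence
\begin{equation}\label{elog}
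\E(\ln Z^2)^2\le C.
\end{equation}

\textbf{A. One cluster.} Take $r+2$ consecutive points of diameter $\ell=\ell(r+1)$, and let $\alpha$ be $r!\,\ell$ times their divided difference of order $r+1$. Then $\ta$ is a difference of two probability measures, and $\int t\dd\ta=\ell/(r+1)$. By \eqref{esp}, and by \eqref{etest} with $\phi(y)=y\chi(y)$, we have $\|\alpha\|_\beta\asymp\ell^\beta$. Lemma~\ref{l1} gives $\E X(\alpha)^2\asymp\ell^{2\beta}$. By \eqref{elog}, the estimator $\ln|X(\alpha)|/\ln\ell$ shows that
\begin{equation}\label{eone}
\cR_0(\cT)\le C/u(r+1).
\end{equation}

\textbf{B. Two clusters.} Let $2(r+1)\le k\le e^{3E}$. Call $m$ \emph{$k$-good} if $km\le n'$ and $u(km)\ge u(m)/\theta$. We claim that, if $m$ and $m'$ are $k$-good and $\Lambda=u(km)-u(m')\ge(1-1/\theta)E^{3/2}$, then
\begin{equation}\label{etwo}
\cR_0(\cT)\le C/(\Lambda\sqrt k).
\end{equation}
Choose $j$ attaining the minimum $\ell=\ell(km)$. The points $t_j,t_{j+m},\dots,t_{j+km}$ have diameter $\ell$ and spacings at least $\ell(m)\ge\ell^\theta$. Their contrasts form a space of dimension $k-r$, over which we define
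\[
Y_m(b)=\frac1{k-r}\max_{\alpha\ne0}\frac{X(\alpha)^2}{\|\alpha\|_b^2}.
\]
Let $q=c_\beta d_0(t_0)$. By Lemmas~\ref{l1} and~\ref{l6}, for $\|\alpha\|_\beta=1$,
\[
|\E X(\alpha)^2-q|\le Ck^2\ell^{\,\tau-2\ub(\theta-1)}+Ce^{-\tau E^{3/2}}=o(1/k),
\]
because $\theta<A$. Now $Y_m(\beta)$ is the mean of the $X(\alpha_i)^2$ over a basis that is orthonormal for $\|\cdot\|_\beta$. The second-moment matrix of the $X(\alpha_i)$ is within $o(1/k)$ of $q$ times the identity, in operator norm. By Lemma~\ref{l2}, $\E(Y_m(\beta)-q)^2\le C/k$, and so $\p(Y_m(\beta)<q/2)\le C/k$. By concavity of the logarithm and \eqref{elog}, the negative part of $\ln Y_m(\beta)$ is bounded in $L^2$. Cauchy--Schwarz then gives
\[
\E|\ln(Y_m(\beta)/q)|\le C/\sqrt k,
\]
and the same holds for $m'$. By Lemma~\ref{l6}, all difference quotients of $F=\ln Y_m-\ln Y_{m'}$ on $[\lb,\ub]$ are at least $2\Lambda-C\ln k\ge\Lambda$. The minimizer of $|F|$ is therefore within $2|F(\beta)|/\Lambda$ of $\beta$, which proves \eqref{etwo}.

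\textbf{C. Choice of the clusters.} Put $k_i=2(r+1)\lceil\theta^{2i}\rceil$, $m_0=r+1$ and $m_{i+1}=k_im_i$. Let $I$ be the last index with $m_I\le n'$. As $\ln m_i=i^2\ln\theta+\mathcal O(i+1)$, we have $I\ln\theta\sim E$ and $k_I\le e^{3E}$. With $w=\lceil E^{4/5}\rceil$, it is enough to show that $\cR_0(\cT)\le C\theta^{w-I}$.

Let $y_i=\theta^iu(m_i)$. Then $y_{i+1}\le\theta y_i$ and $y_I\ge\theta^I$, and $m_i$ is $k_i$-good exactly when $y_{i+1}\ge y_i$. If $y_0\ge\theta^{I-w}$, use \eqref{eone}. Otherwise let $i$ be the first index with $y_{i+1}\ge\theta^{I-w}$, and $i'$ the first with $y_{i'+1}\ge\theta^I$. Then $i'-i\ge w$, $m_i$ is $k_i$-good, and $m_{i'}$ is $k_{i'}$-good, hence also $k_i$-good.

\emph{Case $u(m_{i'})\le u(m_{i+1})/\theta$.} Apply \eqref{etwo} with $k=k_i$, $m=m_i$ and $m'=m_{i'}$. Here $\Lambda\ge(1-1/\theta)u(m_{i+1})$, so $\Lambda\sqrt k\ge cy_{i+1}\ge c\theta^{I-w}$.

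\emph{Case $u(m_{i'})>u(m_{i+1})/\theta$.} Take $k=k_I$, $m=m_{i+1}$ and $m'=\lfloor m_{i'}/k\rfloor$. Since $m_{i'}/m_{i+1}\ge\theta^{w(w-1)}$, the integers $m,km,m',km'$ all lie in $[m_{i+1},m_{i'}]$, so $m$ and $m'$ are $k$-good. Moreover
\[
\Lambda\ge\ln\lfloor m'/(km)\rfloor\ge w(w-1)\ln\theta-6E-C\ge E^{3/2}.
\]
As $\sqrt k\ge\theta^I$, inequality \eqref{etwo} completes the proof.
\end{proof}

\end{document}
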